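\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\centerline{\bf List-Coloring Graphs with no $K_7$, $K_8$ or $K_9$ Minor}
\vskip .5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip

\noindent
The list version of Hadwiger's problem asks for the largest choice number of a graph with no $K_t$ minor. The answer is known for $t\le 5$. For $t=7,8,9$, the edge bounds of Mader, of J{\o}rgensen, and of Song and Thomas show that greedy coloring succeeds from lists of size $10$, $12$ and $14$, respectively.

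We improve all three bounds: graphs with no $K_7$ minor are $9$-choosable, graphs with no $K_8$ minor are $11$-choosable, and graphs with no $K_9$ minor are $13$-choosable. In each case the colors of a clique, or of any three vertices, may be prescribed. These results follow from a general theorem on minor-closed classes. Let $k\ge 9$, and suppose that such a class omits $K_{k-2}$ and that its members on $n\ge k-2$ vertices have at most $\frac{k+1}{2}n-\frac54(k+3)$ edges. Then every graph in the class is $k$-choosable. The proof rests on a linear inequality for graphs that are critical with respect to lists of varying sizes.

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. For a graph $G$ and disjoint sets $A,B\subseteq V(G)$, we write $e(A)$ for the number of edges with both ends in $A$ and $e(A,B)$ for the number of edges between $A$ and $B$. The following form of coloring is due to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}.

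\begin{definition}
A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring in which every vertex receives a color from its list. If all lists have size at least $k$, then $L$ is a \emph{$k$-list-assignment}. The graph $G$ is \emph{$k$-choosable} if it has an $L$-coloring for each such $L$.
\end{definition}

Hadwiger conjectured that graphs with no $K_t$ minor are $(t-1)$-colorable. This is true for $t\le 6$, the last of these cases being a theorem of Robertson, Seymour and Thomas~\cite{RST}. For list coloring, let $f(t)$ be the least $k$ such that every graph with no $K_t$ minor is $k$-choosable. Voigt~\cite{Voigt} found a planar graph that is not $4$-choosable, and \v{S}krekovski~\cite{Skrekovski} deduced $f(5)=5$ from Thomassen's theorem on planar graphs~\cite{Thomassen}.

Kawarabayashi and Mohar~\cite{KM} conjectured that $f(t)=O(t)$. Bar\'at, Joret and Wood~\cite{BJW} showed that $f(t)>t$ for every $t\ge 8$, and Steiner~\cite{Steiner} showed that $f(t)\ge (2-o(1))t$. A linear upper bound is proved in a recent preprint~\cite{OpenAI}.

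We are concerned with small values of $t$. There the upper bounds on $f(t)$ come from the following extremal results.

\begin{theorem}\label{Extremal}
Let $G$ be a graph on $n\ge t$ vertices with no $K_t$ minor.
\begin{enumerate}
\item If $t=7$, then $|E(G)|\le 5n-15$ \emph{(Mader~\cite{Mader})}.
\item If $t=8$, then $|E(G)|\le 6n-20$ \emph{(J{\o}rgensen~\cite{Jorgensen})}.
\item If $t=9$, then $|E(G)|\le 7n-27$ \emph{(Song and Thomas~\cite{SongThomas})}.
\end{enumerate}
\end{theorem}

Thus for $t\in\{7,8,9\}$, every graph with no $K_t$ minor has a vertex of degree at most $2t-5$, and so $f(t)\le 2t-4$ (see~\cite{BJW}). To our knowledge, no better bound was known in any of the three cases. Our first result saves a color in each.

\begin{theorem}\label{Minors}
For $t\in\{7,8,9\}$, every graph with no $K_t$ minor is $(2t-5)$-choosable.
\end{theorem}

For ordinary coloring, saving one color is easy. Given a vertex $x$ of degree $2t-5$, one contracts the edges from $x$ to two nonadjacent neighbors and colors the resulting minor. This is a standard proof of the Five Color Theorem, and Dirac~\cite{Dirac} developed it for general graphs. Albar and Gon\c{c}alves~\cite{AG} (for $t=7,8$) and Rolek and Song~\cite{RS} (for $t=7,8,9$) even saved a second color. For list coloring the contraction argument breaks down, since the two neighbors may have different lists. Our main theorem shows that its conclusion nevertheless holds in the following classes.

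\begin{definition}\label{Sparse}
Let $k\ge 9$ be an integer and let $c\ge \frac52(k+3)$. A class of graphs $\G$ is \emph{$(k,c)$-sparse} if it is closed under taking minors, $K_{k-2}\notin \G$, and
$$2|E(G)|\le (k+1)|V(G)|-c$$
for every $G\in\G$ with at least $k-2$ vertices.
\end{definition}

\begin{theorem}\label{Main}
Every graph in a $(k,c)$-sparse class is $k$-choosable.
\end{theorem}

By Theorem~\ref{Extremal}, the classes obtained by excluding $K_7$, $K_8$ and $K_9$ as minors are $(9,30)$-sparse, $(11,40)$-sparse and $(13,54)$-sparse, respectively. Hence Theorem~\ref{Main} implies Theorem~\ref{Minors}.

General lower bounds on the density of critical graphs do not give Theorem~\ref{Main}. Even for ordinary coloring, the sharp bound of Kostochka and Yancey~\cite{KY} only says that a large minimal non-$k$-colorable graph has average degree at least about $k+1-2/k$. Kelly and Postle~\cite{KP} obtained larger average degree for list-critical graphs without large cliques, but their theorem requires $k$ to be very large.

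We do not determine $f(t)$ exactly. Together with the constructions in~\cite{BJW}, Theorem~\ref{Minors} gives
$$7\le f(7)\le 9,\qquad 9\le f(8)\le 11,\qquad 10\le f(9)\le 13.$$
Our theorem does not apply to the corresponding case $t=6$, $k=7$.

\subsection{Extending Precolorings}

We in fact prove a stronger form of Theorem~\ref{Main}, in which the case $S=\emptyset$ is the theorem itself.

\begin{theorem}\label{Extension}
Let $G$ belong to a $(k,c)$-sparse class, let $L$ be a $k$-list-assignment for $G$, and let $S\subseteq V(G)$ satisfy
$$(k+1)|S|-2e(S)\le c+2.$$
Then every $L$-coloring of $G[S]$ extends to an $L$-coloring of $G$.
\end{theorem}

If $S$ is a clique of size $j$, then the left side is $j(k+2-j)$, which is at most $30$, $42$ and $56$ for $k=9$, $11$ and $13$, respectively. If $|S|\le 3$, then it is at most $3(k+1)$. This yields the following.

\begin{corollary}
Let $t\in\{7,8,9\}$, let $G$ have no $K_t$ minor, and let $L$ be a $(2t-5)$-list-assignment for $G$. If $S$ is a clique or $|S|\le 3$, then every $L$-coloring of $G[S]$ extends to an $L$-coloring of $G$.
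\end{corollary}

\subsection{Other Minor-Closed Classes}

The graphs having a knotless embedding in $\mathbb{R}^3$ form a minor-closed class, and Conway and Gordon~\cite{CG} proved that $K_7$ is not in it. So Theorem~\ref{Minors} applies.

\begin{corollary}
Every knotlessly embeddable graph is $9$-choosable.
\end{corollary}

Let $K_8^-$ denote $K_8$ with one edge deleted. Song~\cite{Song} proved that a graph on $n\ge 8$ vertices with no $K_8^-$ minor has at most $(11n-35)/2$ edges. These graphs therefore form a $(10,35)$-sparse class.

\begin{corollary}
Every graph with no $K_8^-$ minor is $10$-choosable.
\end{corollary}

\subsection{Outline of Proof}

We allow lists of every size up to $k$ and assign a weight to each minimal uncolorable instance. The weight increases with the number of edges and with the number of colors missing from the lists. We prove that it is always at least $3k-5$. A counterexample to Theorem~\ref{Extension} would give an instance of weight at most $10$.

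Consider a vertex $x$ whose degree equals the size of its list. If a neighbor of $x$ has a color outside $L(x)$, we give it that color and delete it. If two nonadjacent neighbors have intersecting lists contained in $L(x)$, we identify them. Either operation produces a smaller critical instance which avoids $x$, at a cost of about $3k$ in weight. The cost is recovered by applying induction a second time, to the vertices left out of the smaller instance. This use of a proper critical subgraph and its remainder appears in Postle's work on graphs of girth five~\cite{Postle}, as does the addition of correction terms to a linear count of edges and vertices. The count itself is a potential in the sense of Kostochka and Yancey~\cite{KY}.

The recovery falls short only if $x$ is the sole vertex left out. In that case, removing $x$ lowers the degrees of its neighbors, and our correction term turns this into a gain unless several of them have degree well above their list size. A kernel argument from~\cite{KY,KR} shows that such neighbors carry enough weight to pay for all the remaining vertices $x$ at once.

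\subsection{Outline of Paper}

Section~\ref{SecCanvas} introduces critical canvases and gives the kernel argument (Lemma~\ref{Kernel}). Section~\ref{SecWeight} defines the weight, states the general inequality (Theorem~\ref{General}) and derives Theorem~\ref{Extension} from it. Section~\ref{SecProof} contains the proof of the inequality.

\section{Critical Canvases}\label{SecCanvas}

From now on we fix a $(k,c)$-sparse class $\G$.

\begin{definition}[Canvas]
A \emph{canvas} is a pair $T=(G,L)$, where $G\in\G$ and $L$ is a list assignment with $|L(v)|\le k$ for all $v\in V(G)$. Lists may be empty. The canvas is \emph{critical} if $G$ has no $L$-coloring but every proper induced subgraph of $G$ has one.
\end{definition}

If $(G,L)$ is a canvas with no $L$-coloring, then $(G[X],L)$ is critical for every minimal $X\subseteq V(G)$ such that $G[X]$ has no $L$-coloring. We call $(G[X],L)$ a \emph{critical subcanvas}. A critical canvas has just one vertex if and only if one of its lists is empty.

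\subsection{Loss and Excess}

\begin{definition}
Let $(G,L)$ be a critical canvas. The \emph{loss} and the \emph{excess} of a vertex $v$ are
$$\ell(v):=k-|L(v)|\qquad\text{and}\qquad \sigma(v):=\deg(v)-|L(v)|.$$
We call $v$ \emph{tight} if $\sigma(v)=0$ and \emph{rich} if $\sigma(v)\ge 3$.
\end{definition}

The excess is nonnegative, since otherwise a coloring of $G-v$ would extend to $v$. We will often use the identity
\begin{equation}\label{Degree}
\deg(v)=k-\ell(v)+\sigma(v).
\end{equation}
For a function $g$ on the vertices and a set $S$ of vertices, $g(S)$ denotes $\sum_{v\in S}g(v)$.

\subsection{Independent Sets in Critical Canvases}

A \emph{kernel} of a digraph is an independent set that contains an out-neighbor of every vertex outside it. We need the following observation of Bondy, Boppana and Siegel (see~\cite{AT}), in which an edge may be directed both ways.

\begin{lemma}\label{BBS}
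If every induced subdigraph of a digraph $D$ has a kernel, and $|L(v)|$ exceeds the out-degree of $v$ for every vertex $v$, then the underlying graph of $D$ has an $L$-coloring.
\end{lemma}

The next lemma is a form of a result of Kierstead and Rabern~\cite{KR}, which builds on a construction of Kostochka and Yancey~\cite{KY}. We give the short proof in our notation.

\begin{lemma}\label{Kernel}
Let $(G,L)$ be a critical canvas, and let $M,B\subseteq V(G)$ be disjoint with $M$ independent. Then
$$e(M,B)\le \sum_{v\in M\cup B}(\sigma(v)+1).$$
\end{lemma}

\begin{proof}
Suppose not. For $S\subseteq M\cup B$, let $e'(S):=e(S\cap M,S\cap B)$. Choose a minimal nonempty $S\subseteq M\cup B$ with $e'(S)\ge \sigma(S)+|S|$. By minimality, every $U\subseteq S$ satisfies
$$e'(S)-e'(S\setminus U)\ge \sigma(U)+|U|.$$
The left side counts the edges between $S\cap M$ and $S\cap B$ that have an end in $U$. By Hall's theorem, we can assign to each $v\in S$ a set of $\sigma(v)+1$ such edges incident with $v$, with no edge assigned twice. Direct each assigned edge towards its vertex. Direct the other edges between $S\cap M$ and $S\cap B$ arbitrarily, and direct the edges inside $S\cap B$ both ways. In the resulting digraph $D$, each vertex $v$ has out-degree at most $\deg_{G[S]}(v)-\sigma(v)-1$.

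Every induced subdigraph $D'$ of $D$ has a kernel, by induction on its order. Indeed, if every vertex of $B\cap V(D')$ has an out-neighbor in $M\cap V(D')$, then $M\cap V(D')$ is a kernel. Otherwise some $v\in B\cap V(D')$ is an out-neighbor of all its neighbors in $D'$, and we add $v$ to a kernel of $D'-N[v]$.

Now take an $L$-coloring of $G-S$. Each $v\in S$ retains at least $\deg_{G[S]}(v)-\sigma(v)$ colors not used on its neighbors. By Lemma~\ref{BBS} the coloring extends to $G$, a contradiction.
\end{proof}

\section{A Linear Inequality for Critical Canvases}\label{SecWeight}

\subsection{Weight}

\begin{definition}
Let $T=(G,L)$ be a critical canvas. For $v\in V(G)$, let
$$\mu(v):=\min\{\sigma(v),2\}\qquad\text{and}\qquad w(v):=3\sigma(v)+3\ell(v)+2\mu(v)-5.$$
The \emph{weight} of $T$ is $w(T):=w(V(G))$.
\end{definition}

The term $2\mu(v)$ is the correction mentioned in the outline. It is capped because identifying two vertices may create a vertex of large excess. To compare a canvas with its parts, we use two set functions.

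\begin{definition}
Let $T=(G,L)$ be a critical canvas and let $S\subseteq V(G)$. We define
\begin{align*}
\inn(S)&:=6e(S)+6\ell(S)+2\mu(S)-(3k+5)|S|,\\
\out(S)&:=\inn(S)+6e(S,V(G)\setminus S),
\end{align*}
where $\ell$ and $\mu$ are computed in $T$.
\end{definition}

\begin{proposition}\label{Sum}
Let $T=(G,L)$ be a critical canvas.
\begin{enumerate}
\item[(i)] For every $S\subseteq V(G)$, we have $w(T)=\inn(V(G))=\inn(S)+\out(V(G)\setminus S)$.
\item[(ii)] If $x$ is tight, then $\out(\{x\})=3k-5$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{Degree}), $w(v)=3\deg(v)+6\ell(v)+2\mu(v)-(3k+5)$. Summing gives $w(T)=\inn(V(G))$. Every vertex and every edge is counted in exactly one of $\inn(S)$ and $\out(V(G)\setminus S)$, which proves (i). If $x$ is tight, then $\deg(x)+\ell(x)=k$ and $\mu(x)=0$, which proves (ii).
\end{proof}

\subsection{Small Canvases and the General Inequality}

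\begin{proposition}\label{Small}
Let $T$ be a critical canvas with $n$ vertices. If $n=1$, then $w(T)=3k-5$. If $2\le n\le k-3$, then $w(T)\ge 3k+9$.
\end{proposition}

\begin{proof}
If $n=1$, then the only vertex has loss $k$ and excess $0$. In general, (\ref{Degree}) gives $\ell(v)\ge k-n+1$ for every $v$, and so $w(T)\ge n(3k-3n-2)$. This expression is concave in $n$. It equals $6k-16$ at $n=2$ and $7k-21$ at $n=k-3$. Both values are at least $3k+9$, as $k\ge 9$.
\end{proof}

Our general inequality says that the upper bound on $n$ is unnecessary.

\begin{theorem}\label{General}
Every critical canvas $T$ with at least two vertices satisfies $w(T)\ge 3k+9$.
\end{theorem}

\subsection{Deriving the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{Extension}]
We may assume that every vertex outside $S$ has a list of size exactly $k$. Suppose that an $L$-coloring of $G[S]$ does not extend. For $v\notin S$, obtain $L'(v)$ from $L(v)$ by deleting the colors of the neighbors of $v$ in $S$. Let $T=(G[X],L')$ be a critical subcanvas of $(G-S,L')$, and compute $\ell$, $\sigma$ and $\mu$ in $T$.

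Each $v\in X$ has at least $\ell(v)$ neighbors in $S$ and at least $k-\ell(v)$ neighbors in $X$. In particular $|X\cup S|\ge k+1$, and so
$$2e(X)+2\ell(X)+2e(S)\le 2e(X\cup S)\le (k+1)(|X|+|S|)-c.$$
By (\ref{Degree}) and the hypothesis on $S$, it follows that
$$\sum_{v\in X}(\sigma(v)+\ell(v)-1)=2e(X)+2\ell(X)-(k+1)|X|\le 2.$$
Since $\mu(v)\le\sigma(v)$ and $\ell(v)\ge 0$, we have $w(v)\le 5(\sigma(v)+\ell(v)-1)$. Hence $w(T)\le 10$. But $w(T)\ge 3k-5\ge 22$ by Proposition~\ref{Small} and Theorem~\ref{General}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{General}}\label{SecProof}

Let $T=(G,L)$ be a counterexample with as few vertices as possible, and let $V:=V(G)$. Thus
\begin{equation}\label{Counter}
w(T)<3k+9.
\end{equation}
Every critical canvas with fewer vertices has weight at least $3k-5$, and has weight at least $3k+9$ unless it is a single vertex. The symbols $\ell$, $\sigma$, $\mu$, $\inn$ and $\out$ always refer to $T$. For another critical canvas $T'$, we write $\ell'$, $\sigma'$ and $\mu'$.

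By Proposition~\ref{Small}, $|V|\ge k-2$. Definition~\ref{Sparse} and (\ref{Degree}) therefore give
\begin{equation}\label{Density}
\sum_{v\in V}(1+\ell(v)-\sigma(v))=\sum_{v\in V}(k+1-\deg(v))\ge \frac52(k+3).
\end{equation}

\subsection{Proper Subsets}

\begin{claim}\label{Out}
If $R$ is a nonempty proper subset of $V$, then $\out(R)\ge 3k-5$. If moreover $|R|\ge 2$, then $\out(R)\ge 3k+9$.
\end{claim}

\begin{proof}
We use induction on $|R|$. Take an $L$-coloring of $G-R$. For $v\in R$, obtain $L'(v)$ from $L(v)$ by deleting the colors of the neighbors of $v$ outside $R$. The coloring does not extend to $G$, so $(G[R],L')$ has a critical subcanvas $T'=(G[X],L')$.

Every $v\in X$ satisfies $\ell'(v)\le \ell(v)+e(\{v\},V\setminus R)$, and hence $\sigma'(v)\le\sigma(v)$. Therefore
$$w(T')\le \inn(X)+6e(X,V\setminus R)=\out(R)-\out(R\setminus X).$$
If $X=R$, then the claim follows from the minimality of $T$. Otherwise, induction gives
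$$\out(R)\ge w(T')+\out(R\setminus X)\ge 2(3k-5)\ge 3k+9. \qedhere$$
\end{proof}

Combining Claim~\ref{Out} with Proposition~\ref{Sum}(i) and (\ref{Counter}) gives the following.

\begin{corollary}\label{In}
If $S\subseteq V$ is nonempty and $|V\setminus S|\ge 2$, then $\inn(S)<0$.
\end{corollary}

\begin{corollary}\label{Lists}
Every list has size at least two. If $v$ is not tight, then $|L(v)|\ge k/2$.
\end{corollary}

\begin{proof}
Corollary~\ref{In} with $S=\{v\}$ gives $6\ell(v)+2\mu(v)<3k+5$. Thus $\ell(v)<k/2+1$, and so $|L(v)|>k/2-1>2$. If $\mu(v)\ge 1$, then $2\ell(v)<k+1$, and so $\ell(v)\le k/2$.
\end{proof}

\begin{claim}\label{ManyTight}
There are at least four tight vertices.
\end{claim}

\begin{proof}
We have $w(v)-3(1+\ell(v)-\sigma(v))=6\sigma(v)+2\mu(v)-8$. This equals $-8$ if $v$ is tight and is nonnegative otherwise. If at most three vertices were tight, then (\ref{Density}) would give $w(T)\ge \frac{15}{2}(k+3)-24\ge 3k+9$, contrary to (\ref{Counter}).
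\end{proof}

\subsection{Reductions at a Tight Vertex}

The next definition describes our two ways of reserving a color for a tight vertex.

\begin{definition}
Let $x$ be tight. A \emph{lever} for $x$ is a set $Y\subseteq N(x)$ of one of the following types:
\begin{enumerate}
\item $Y=\{y\}$, where $L(y)\not\subseteq L(x)$;
\item $Y=\{y_1,y_2\}$, where $y_1$ and $y_2$ are distinct and nonadjacent, $L(y_1)\cup L(y_2)\subseteq L(x)$, and $L(y_1)\cap L(y_2)\ne\emptyset$.
\end{enumerate}
We let $m(Y)$ be the number of vertices of $N(x)\setminus Y$ that are not rich. If $Y$ has type 2, we let $b(Y)$ be the number of common neighbors of $y_1$ and $y_2$ other than $x$.
\end{definition}

\begin{claim}\label{TypeOne}
If $Y=\{y\}$ is a lever of type 1 for a tight vertex $x$, then no vertex of $N(x)\setminus Y$ is tight, and
$$\mu(Y)+m(Y)\le 4.$$
\end{claim}

\begin{proof}
Choose $\alpha\in L(y)\setminus L(x)$, and obtain $L'$ from $L$ by deleting $\alpha$ from the lists of the neighbors of $y$. Then $G-y$ has no $L'$-coloring. Let $T'=(G[X],L')$ be a critical subcanvas of $(G-y,L')$, and let $R:=V\setminus (X\cup Y)$. No list of $L'$ is empty by Corollary~\ref{Lists}, so $|X|\ge 2$ and $w(T')\ge 3k+9$. Also $|L'(x)|=\deg_G(x)>\deg_{G-y}(x)$, so $x\in R$.

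For $v\in X$, we have
$$\ell'(v)\le \ell(v)+e(\{v\},Y)\qquad\text{and}\qquad 0\le \sigma'(v)\le \sigma(v)-e(\{v\},R).$$
Thus $\mu'(v)\le\mu(v)$. If $v\in X$ is adjacent to $x$, then $v$ is not tight in $T$, and $\mu'(v)\le\mu(v)-1$ unless $v$ is rich in $T$. Let $m$ be the number of vertices of $N(x)\cap X$ that are not rich in $T$. Then
$$w(T')\le \inn(X)+6e(X,Y)-2m=\inn(X\cup Y)-\inn(Y)-2m.$$
As $\inn(Y)\ge 2\mu(Y)-(3k+5)$, Proposition~\ref{Sum}(i) yields
\begin{align*}
w(T)&=\inn(X\cup Y)+\out(R)\\
&\ge w(T')+\inn(Y)+2m+\out(R)\\
&\ge \out(R)+4+2(\mu(Y)+m).
\end{align*}
By (\ref{Counter}) and Claim~\ref{Out}, $R=\{x\}$. Hence $N(x)\setminus Y\subseteq X$, so this set contains no tight vertex and $m=m(Y)$. Finally $\out(R)=3k-5$ by Proposition~\ref{Sum}(ii), and (\ref{Counter}) gives $\mu(Y)+m(Y)<5$.
\end{proof}

\begin{claim}\label{TypeTwo}
If $Y=\{y_1,y_2\}$ is a lever of type 2 for a tight vertex $x$, then no vertex of $N(x)\setminus Y$ is tight, and
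$$3\ell(x)+3b(Y)+\mu(Y)+m(Y)\le 6.$$
\end{claim}

\begin{proof}
Obtain $G'$ from $G-x$ by identifying $y_1$ and $y_2$ to a vertex $y^*$ and suppressing parallel edges. Then $G'$ is a subgraph of the graph obtained by contracting $xy_1$ and $xy_2$, so $G'\in\G$. Let $L'(y^*):=L(y_1)\cap L(y_2)$, and let $L'$ agree with $L$ elsewhere. An $L'$-coloring of $G'$ would give an $L$-coloring of $G-x$ using fewer than $|L(x)|$ colors on $N(x)$, and this would extend to $G$. So $(G',L')$ has a critical subcanvas $T'$.

As $T$ is critical, $T'$ contains $y^*$. Write its vertex set as $X\cup\{y^*\}$ with $X\subseteq V$, and let $R:=V\setminus(X\cup Y)$. Then $x\in R$. No list of $L'$ is empty, so $w(T')\ge 3k+9$.

For $v\in X$, we have $\ell'(v)=\ell(v)$ and $0\le \sigma'(v)\le\sigma(v)-e(\{v\},R)$. As in the previous proof, no vertex of $N(x)\cap X$ is tight in $T$, and $\mu'(X)\le\mu(X)-m$, where $m$ counts the vertices of $N(x)\cap X$ that are not rich in $T$. Since $|L(y_1)\cup L(y_2)|\le k-\ell(x)$, we also have
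$$\ell'(y^*)\le \ell(Y)-\ell(x).$$
Moreover $\mu'(y^*)\le 2$. The graph of $T'$ has $|X\cup Y|-1$ vertices and $e(X\cup Y)-b$ edges, where $b$ is the number of common neighbors of $y_1$ and $y_2$ in $X$. Together these facts give
$$w(T')\le \inn(X\cup Y)+(3k+5)+4-6\ell(x)-6b-2\mu(Y)-2m.$$
Since $w(T')\ge 3k+9$, it follows that
$$w(T)=\inn(X\cup Y)+\out(R)\ge \out(R)+2\bigl(3\ell(x)+3b+\mu(Y)+m\bigr).$$
By (\ref{Counter}) and Claim~\ref{Out}, $R=\{x\}$. Hence $N(x)\setminus Y$ contains no tight vertex, $m=m(Y)$ and $b=b(Y)$. Now $\out(R)=3k-5$, and (\ref{Counter}) shows that the expression in parentheses is less than $7$.
\end{proof}

\subsection{Finding Levers}

We next use the assumption that $K_{k-2}\notin\G$ to show that levers exist. The point is that if nonadjacent vertices have disjoint lists, then the vertices whose lists contain a given color form a clique.

\begin{claim}\label{Dominating}
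No tight vertex is adjacent to all other vertices.
\end{claim}

\begin{proof}
Suppose that $x$ is tight and $V=N[x]$. Let $q:=|L(x)|=|V|-1$. By Claim~\ref{ManyTight}, $x$ has at least three tight neighbors. By Claims~\ref{TypeOne} and~\ref{TypeTwo}, a lever for $x$ would have to contain all of them, so there is none. Hence every list is contained in $L(x)$, and nonadjacent vertices have disjoint lists.

For $\gamma\in L(x)$, let $n_\gamma$ be the number of vertices whose lists contain $\gamma$. These vertices form a clique, so $n_\gamma\le k-3$. Put
$$F:=\sum_{v\in V}|L(v)|=\sum_{\gamma\in L(x)}n_\gamma\le q(k-3).$$
Let $\phi$ be an $L$-coloring of $G-x$. No two vertices can share a color, so $\phi$ is a bijection onto $L(x)$. Each $v\ne x$ has degree at least $n_{\phi(v)}-1$, and $x$ has degree $q$. Thus $2e(V)\ge F$. As $\ell(V)=k(q+1)-F$, we obtain
$$w(T)\ge 3F+6\bigl(k(q+1)-F\bigr)-(3k+5)(q+1)=(3k-5)(q+1)-3F\ge 3k-5+4q.$$
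Since $q\ge k-3\ge 6$, this contradicts (\ref{Counter}).
\end{proof}

\begin{claim}\label{Exists}
If $x$ is tight and $z\in N(x)$, then $x$ has a lever that does not contain $z$.
\end{claim}

\begin{proof}
Suppose not. Let $Q:=N[x]\setminus\{z\}$ and $q:=|Q|=|L(x)|$. The lists of the vertices of $Q$ are contained in $L(x)$, and nonadjacent vertices of $Q$ have disjoint lists. For $\gamma\in L(x)$, let $n_\gamma$ be the number of vertices of $Q$ whose lists contain $\gamma$. Again $n_\gamma\le k-3$, and so $F:=\sum_{v\in Q}|L(v)|\le q(k-3)$.

The graph $G[Q]$ has an $L$-coloring $\phi$, which must be a bijection onto $L(x)$. Each $v\in Q$ has at least $n_{\phi(v)}-1$ neighbors in $Q$, so $2e(Q)\ge F-q$. Therefore
$$\inn(Q)\ge 3(F-q)+6(kq-F)-(3k+5)q=(3k-8)q-3F\ge q>0.$$
But $|V\setminus Q|\ge 2$ by Claim~\ref{Dominating}, so this contradicts Corollary~\ref{In}.
\end{proof}

Every vertex has a neighbor by Corollary~\ref{Lists}. So Claims~\ref{TypeOne}, \ref{TypeTwo} and~\ref{Exists} have the following consequence.

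\begin{corollary}\label{Independent}
Every tight vertex has a lever, and no two tight vertices are adjacent.
\end{corollary}

\subsection{Rich Neighbors}

For a tight vertex $x$, let $r(x)$ be the number of its rich neighbors.

\begin{claim}\label{Rich}
If $x$ is tight, then $r(x)\ge \min\{4,\,5-\ell(x)\}$.
\end{claim}

\begin{proof}
Let $p$ be the number of neighbors of $x$ that are not rich, so that $r(x)=k-\ell(x)-p$. As $k\ge 9$, we may assume that $p\ge 5$. By Corollary~\ref{Independent}, every neighbor $y$ of $x$ has $\mu(y)\ge 1$. Hence every lever $Y$ for $x$ satisfies $\mu(Y)+m(Y)\ge p$, and $\mu(Y)+m(Y)\ge p+2$ if $Y$ contains a rich vertex.

By Claim~\ref{TypeOne}, $x$ has no lever of type 1. So the list of each neighbor of $x$ is contained in $L(x)$, and $x$ has a lever $Y$ of type 2. Claim~\ref{TypeTwo} now shows that $\ell(x)=0$, $b(Y)=0$ and $p\le 6$, and that no lever for $x$ contains a rich vertex. We are done unless $k=9$, $p=6$ and $r(x)=3$.

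In that case, Corollary~\ref{Lists} shows that the lists of the neighbors of $x$ are subsets of size at least five of the nine-element set $L(x)$. Any two of them intersect, so every nonadjacent pair in $N(x)$ is a lever. Let $u$ be a rich neighbor of $x$. Since $u$ lies in no lever, it is adjacent to all other neighbors of $x$, and in particular to both vertices of $Y$. This contradicts $b(Y)=0$.
\end{proof}

We now finish the proof. Give each vertex $v$ the charge
$$\mathrm{ch}(v):=5w(v)-6\bigl(1+\ell(v)-\sigma(v)\bigr)=21\sigma(v)+9\ell(v)+10\mu(v)-31.$$
By (\ref{Counter}) and (\ref{Density}),
\begin{equation}\label{Negative}
\mathrm{ch}(V)<5(3k+9)-15(k+3)=0.
\end{equation}

Let $M$ be the set of tight vertices of loss at most three, and let $B$ be the set of rich vertices. A vertex outside $M$ has $\sigma(v)\ge 1$ or $\ell(v)\ge 4$, so its charge is nonnegative. If $v\in B$, then
$$\mathrm{ch}(v)\ge 21\sigma(v)-11\ge 13(\sigma(v)+1).$$
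If $x\in M$ has loss $0,1,2,3$, then its charge is $-31,-22,-13,-4$, respectively, while Claim~\ref{Rich} gives $r(x)\ge 4,4,3,2$, respectively. In each case
$$\mathrm{ch}(x)\ge -13(r(x)-1).$$
Summing these bounds and using $\sum_{x\in M}r(x)=e(M,B)$, we find that
$$\mathrm{ch}(V)\ge 13\Bigl(\,\sum_{v\in M\cup B}(\sigma(v)+1)-e(M,B)\Bigr).$$
The set $M$ is independent by Corollary~\ref{Independent}, so the right side is nonnegative by Lemma~\ref{Kernel}. This contradicts (\ref{Negative}) and proves Theorem~\ref{General}. \qed

\end{document}
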